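\documentclass{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dual}{{\scriptscriptstyle \operatorname{D}}}
\newcommand{\isom}{\simeq}

\begin{document}

\begin{abstract}
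Choi, Chung and Maican proved that the stable sheaves on $\PP^3$ with Hilbert polynomial $4m+1$ form three irreducible components, of dimensions $16$, $17$ and $20$. We give a short and self-contained proof. Projection to a line yields a free resolution for almost all non-planar sheaves. The entries of this resolution can be chosen in turn by solving linear equations of constant rank, which gives the rational and the elliptic component at once. The remaining non-planar sheaves are handled by a single deformation.
\end{abstract}

\title[The three components of the moduli space of quartic sheaves]
{The three components of the moduli space of sheaves on quartic space curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{Motivations and results}
Let $\bM$ be the Simpson moduli space \cite{Sim} of stable sheaves on the complex projective space $\PP^3$ with Hilbert polynomial $4m+1$. The analogous spaces for $\PP^2$ are irreducible, by Le Potier \cite{LP}. On $\PP^3$, Freiermuth and Trautmann \cite{FT} found two components for the polynomial $3m+1$. The components of $\bM$ were determined by Choi, Chung and Maican \cite{CCM}, and the purpose of this note is to simplify the proof of their theorem.

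\begin{definition}
Let $F$ be a one-dimensional sheaf on $\PP^3$. It is \emph{planar} if it is annihilated by a non-zero linear form. Its \emph{dual} is $F^\dual=\cExt^2(F,\omega_{\PP^3})$.
\end{definition}

\begin{theorem}[\cite{CCM}]\label{thm:main}
The space $\bM$ has exactly three irreducible components:
\begin{enumerate}
\item $\bR$, of dimension $16$, whose general point is $\O_C$ for a smooth rational quartic curve $C$;
\item $\bE$, of dimension $17$, whose general point is $I_{p,C}^\dual\isom\O_C(p)$ for a point $p$ on a smooth elliptic quartic curve $C$;
\item $\bP$, of dimension $20$, which is the set of planar sheaves.
\end{enumerate}
\end{theorem}

The proof in \cite{CCM} relates $\bM$ to the Hilbert scheme by wall crossing for pairs. Maican \cite{Mai} later gave a proof without wall crossing. Both proofs depend on three substantial inputs: the components of $\operatorname{Hilb}_{\PP^3}(4m+1)$, due to Chen and Nollet \cite{CN}; the description of degenerate elliptic quartics by Avritzer and Vainsencher \cite{AV}; and the classification of the sheaves in $\bM$ through the Beilinson spectral sequence \cite[\S 6]{CCM}. Both then go through the possible supports of the sheaves case by case.

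The proof below needs none of these inputs, nor Le Potier's theorem. Its main step concerns resolutions
\begin{equation}\label{eq:res}
0\to 3\O(-3)\xrightarrow{\ \psi\ }5\O(-2)
\xrightarrow{\ \left[\begin{smallmatrix} l\\ q\end{smallmatrix}\right]\ }
\O(-1)\oplus\O\to F\to 0,
\end{equation}
where $l$ is a row of linear forms and $q$ is a row of quadrics. We choose first $l$, then $\psi$, and last $q$. Once the dimension of the span of the entries of $l$ is fixed, the second and third choices are made in vector spaces of constant dimension. Hence the parameter space is irreducible. Stability forces the span to have dimension $4$ or $3$, and these two values give $\bR$ and $\bE$. The support of $F$ plays no role in this step.

In \S\ref{sec:proj} we project to a line and treat the planar sheaves. In \S\ref{sec:res} we obtain \eqref{eq:res} and carry out the step just described. In \S\ref{sec:main} we deform the remaining sheaves and prove the theorem. We do not study the intersections of the components, for which see \cite[\S 5]{CCM}.

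\subsection{Relation to earlier work}
The resolution \eqref{eq:res}, with its two cases, appears in \cite[\S 6]{CCM} and \cite{Mai}. The sheaves of Proposition \ref{prop:deg} form the non-planar wall crossing locus of \cite{CCM}, and their structure as extensions is described in both papers. We derive these facts again directly. The correspondence in \S\ref{sec:proj} is the spectral correspondence of \cite{BNR}; see \cite{BP} for its use with space curves. The bound on the gaps in Lemma \ref{lem:split} is a standard argument for Higgs bundles on $\PP^1$ (cf.\ \cite{Ray}), and related cohomology bounds are in \cite{CC}. The link between one-dimensional sheaves and torsion-free sheaves of rank two, which underlies Proposition \ref{prop:irr}, is familiar from \cite{JMT}. Our contribution is the irreducibility argument of Proposition \ref{prop:irr}, together with the short reduction of the theorem to it.

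\section{The projection to a line}\label{sec:proj}

\subsection{General framework}
A pure sheaf $F$ with Hilbert polynomial $4m+1$ is stable if and only if
\begin{equation}\label{eq:stab}
\chi(F')\le 0\quad\text{for every subsheaf } 0\neq F'\subsetneq F.
\end{equation}
Stability is open in flat families, and $\bM$ is projective and carries a universal family \cite[\S\S 2.3, 4.3, 4.6]{HL}. The theorem concerns only the underlying variety, so all parameter spaces are taken reduced.

Given $F\in\bM$, choose coordinates $x,y,z,w$ such that the line $\{z=w=0\}$ misses the support of $F$. The projection $\pi=[z:w]$ identifies the complement of this line with the total space of $2\O_{\PP^1}(1)$. As $\pi$ is affine, giving $F$ is the same as giving the vector bundle $V=\pi_*F$ together with the two commuting maps
\[
x,\,y\colon V\to V(1).
\]
Subsheaves of $F$ correspond to subsheaves of $V$ invariant under $x$ and $y$, and $\H^i(F(n))=\H^i(V(n))$. In particular $V$ has rank $4$ and degree $-3$. Conversely, a family of vector bundles with two commuting maps defines a flat family of pure sheaves on $\PP^3$.

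\begin{lemma}\label{lem:split}
The bundle $V$ is isomorphic to $\O\oplus3\O(-1)$ or to $2\O\oplus\O(-1)\oplus\O(-2)$. In the second case $F$ is planar.
\end{lemma}

\begin{proof}
Write $V=\bigoplus\O(a_i)$ with $a_1\ge\dots\ge a_4$. If $a_i\ge a_{i+1}+2$, then $\O(a_1)\oplus\dots\oplus\O(a_i)$ is invariant for degree reasons, and it destabilizes $F$. So consecutive $a_i$ differ by at most $1$. Since $\sum a_i=-3$, only the two stated types are possible.

In the second case, let $\lambda\colon V\to\O(-2)$ be the projection onto the last summand. Since $\dim\Hom(V,\O(-1))=3$, there is a non-zero linear form $h$ on $\PP^3$ with $\lambda\circ h=0$. It is not a combination of $z$ and $w$, so we may assume that $h=x$. Put
\[
V'=\bigcap_{j\ge0}\Ker\bigl(\lambda y^j\colon V\to\O(j-2)\bigr).
\]
This subsheaf is invariant under $y$. Moreover $x(V)\subset V'(1)$, because $\lambda y^jx=\lambda xy^j=0$. Let $k\ge1$ be the rank of $V/V'$. Over the function field, $\lambda,\lambda y,\dots,\lambda y^{k-1}$ form a basis of the span of all the $\lambda y^j$. They therefore embed $V/V'$ in $\O(-2)\oplus\dots\oplus\O(k-3)$ with cokernel of finite length, whence
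\[
\chi(V/V')\le k(k-3)/2.
\]
If $k\le3$, then $V'\neq0$ and $\chi(V')\ge1$, contrary to \eqref{eq:stab}. Thus $V'=0$, and $x$ annihilates $F$.
\end{proof}

\subsection{The planar sheaves}
The irreducibility in the next statement also follows from \cite{LP}.

\begin{proposition}\label{prop:planar}
The set $\bP\subset\bM$ of planar sheaves is closed and irreducible.
\end{proposition}

\begin{proof}
Fix $n\gg0$. A linear form $h$ annihilates $F\in\bM$ if and only if the map $h\colon\H^0(F(n))\to\H^0(F(n+1))$ vanishes. This is a closed condition on $\bM\times(\PP^3)^*$, so $\bP$ is closed.

For $t\in\Ext^1_{\PP^1}(\O,\O(-2))\isom\CC$, let $V_t$ be the direct sum of $\O\oplus\O(-1)$ and the extension with class $t$. Then $V_t$ is the first bundle of Lemma \ref{lem:split} for $t\ne0$, and the second for $t=0$. In both cases $\H^1(V_t^\vee\otimes V_t(1))=0$, so the pairs $(t,\,y\colon V_t\to V_t(1))$ form a vector bundle over $\CC$. Setting $x=0$, we get a flat family of planar sheaves. Its stable members form an open, hence irreducible, subset $Y$. By Lemma \ref{lem:split}, every planar stable sheaf belongs to this family after a change of coordinates. Thus $\bP$ is the image of $\GL_4\times Y$.
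\end{proof}

\section{The resolutions of the non-degenerate sheaves}\label{sec:res}

By Lemma \ref{lem:split}, a non-planar sheaf $F\in\bM$ has a non-zero section $s$, unique up to a scalar.

\begin{definition}
A non-planar sheaf $F\in\bM$ is \emph{degenerate} if $s$ is annihilated by a non-zero linear form, and \emph{non-degenerate} otherwise.
\end{definition}

The \emph{rank} of a row of linear forms is the dimension of the span of its entries. Let $\bM_r\subset\bM$ be the set of sheaves having a resolution \eqref{eq:res} in which $l$ has rank $r$.

\begin{lemma}\label{lem:res}
Every non-degenerate sheaf $F$ lies in $\bM_4$ or in $\bM_3$. In the first case $s$ generates $F$. In the second case $F/\O s\isom\CC_p$ for a point $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}, the module $N=\bigoplus_n\H^0(F(n))$ is free over $\CC[z,w]$, with one generator in degree $0$ and three in degree $1$. So $\overline N=N/(z,w)N$ has dimension $1$ in degree $0$, has dimension $3$ in degree $1$, and vanishes in other degrees. As $F$ is non-degenerate, $xs$ and $ys$ are independent in $\overline N$. Hence, over $A=\CC[x,y]$,
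\[
\overline N\isom A/(x,y)^2\oplus\bigl(A/(x,y)\bigr)(-1).
\]
Adding the minimal resolutions of the two summands gives
\[
0\to3A(-3)\to5A(-2)\to A(-1)\oplus A\to\overline N\to0.
\]
The sequence $z,w$ is regular on $\CC[x,y,z,w]$ and on $N$, so $N$ has the same graded Betti numbers as $\overline N$. This gives \eqref{eq:res}, with the summand $\O$ mapping to $F$ by $s$.

Now $F/\O s=\Coker(l)=\O_\Lambda(-1)$, where $\Lambda$ is the linear subspace $\{l=0\}$. It lies in the support of $F$. It is not a line, since otherwise $\chi(\O s)=1$, contrary to \eqref{eq:stab}. Thus $\Lambda$ is empty or a point.
\end{proof}

\begin{remark}\label{rem:smooth}
Let $C$ be a smooth connected non-planar quartic curve. Line bundles on $C$ are stable, and no non-zero section of one is annihilated by a non-zero linear form. By the lemma, $\O_C\in\bM_4$ if $C$ is rational, and $\O_C(p)\in\bM_3$ if $C$ is elliptic and $p\in C$.
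\end{remark}

\begin{proposition}\label{prop:irr}
The sets $\bM_4$ and $\bM_3$ are irreducible.
\end{proposition}

\begin{proof}
Fix $r\in\{3,4\}$. We choose $l$, $\psi$ and $q$ in turn.

\emph{The choice of $l$ and $\psi$.} The rows $l$ of rank $r$ form one orbit of $\GL_5\times\GL_4$, where $\GL_4$ changes the coordinates. So they form an irreducible variety, on which the space of $5\times3$ matrices $\psi$ of linear forms with $l\psi=0$ has constant dimension. The pairs $(l,\psi)$ therefore form a vector bundle over this variety. Let $B$ be the open subset of pairs for which $\psi$ has rank $3$ outside a subset of codimension at least $2$ in $\PP^3$.

\emph{The choice of $q$.} Let $(l,\psi)\in B$ and $E=\Coker(\psi)$. The sheaf $E$ has rank $2$ and $c_1(E)=-1$. It has a locally free resolution of length one and is locally free in codimension one, so it is torsion-free by the Auslander--Buchsbaum formula. The row $l$ induces an exact sequence
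\[
0\to J\to E\to I_\Lambda(-1)\to0,
\]
where $\Lambda=\{l=0\}$ is empty or a point. The sheaf $J$ has rank $1$ and $c_1(J)=0$, so the reflexive sheaf $J^\vee$ is isomorphic to $\O$. Since $\Lambda$ has codimension at least $3$, we have $I_\Lambda^\vee=\O$ and $\cExt^1(I_\Lambda,\O)=\cExt^2(\O_\Lambda,\O)=0$. Dualizing thus gives
\[
0\to\O(1)\to E^\vee\to\O\to0,
\]
and $h^0(E^\vee)=5$. But $\H^0(E^\vee)=\Hom(E,\O)$ is the space of rows $q$ of quadrics with $q\psi=0$. Hence the triples $(l,\psi,q)$ form a vector bundle of rank $5$ over $B$.

\emph{Exactness and stability.} Let $X$ be the open subset of this bundle on which $\left[\begin{smallmatrix} l\\ q\end{smallmatrix}\right]$ has rank $2$ at some point of $\PP^3$. For a triple in $X$, the map $E\to\O(-1)\oplus\O$ is generically injective, hence injective because $E$ is torsion-free. So the triple is a resolution \eqref{eq:res} of its cokernel. These cokernels all have Hilbert polynomial $4m+1$, so they form a flat family over $X$. The stable ones form an open subset $X^s$, which is irreducible and maps to $\bM_r$.

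Conversely, a resolution \eqref{eq:res} of a sheaf $F\in\bM_r$ is an exact sequence of vector bundles away from the support of $F$, which has codimension $2$. It is therefore a point of $X^s$. Thus $\bM_r$ is the image of $X^s$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first show that the degenerate sheaves contribute no component. Each of them is glued from a line and a sheaf on a plane cubic, and it suffices to vary the gluing.

\begin{proposition}\label{prop:deg}
Every degenerate sheaf $F$ lies in the closure of $\bM_4\cup\bM_3$.
\end{proposition}

\begin{proof}
\emph{The structure of $F$.} Choose coordinates with $xs=0$ and let $H=\{x=0\}$. Put
\[
K=\Ker\bigl(x\colon F\to F(1)\bigr),\qquad
Q=\operatorname{Im}\bigl(x\colon F(-1)\to F\bigr)\isom(F/K)(-1).
\]
The sheaf $Q$ is pure, and it is non-zero because $F$ is not planar. So $K$ has multiplicity at most $3$. The section $s$ generates a pure subsheaf $\O_C\subset K$, where $C\subset H$ is a curve of degree at most $3$. Lines and conics have $\chi(\O_C)=1$, so $C$ is a cubic by \eqref{eq:stab}. Then $K/\O_C$ has finite length and $\chi(K)\le0=\chi(\O_C)$, so $K=\O_C$. Thus $F/K$ is pure with Hilbert polynomial $m+1$. It follows that $F/K\isom\O_L$ and $Q\isom\O_L(-1)$ for a line $L$.

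Suppose that $L\subset H$. Then $x$ annihilates $Q$, so $\O_L(-1)\subset\O_C$. This gives a non-zero element of $\H^0(\O_C(1))=\H^0(\O_H(1))$ annihilated on $C$ by the equation of $L$. That is impossible, as no conic in $H$ contains the cubic $C$. Hence $L$ meets $H$ in a single point $p$. We have $p\in C$, since otherwise $F\isom\O_C\oplus\O_L$.

Now $x$ is injective on $Q$, so $K\cap Q=0$. Also $F/(K+Q)=\O_L|_H=\CC_p$. Setting $G=F/Q$, we obtain
\begin{equation}\label{eq:glue}
0\to\O_C\xrightarrow{\ s\ }G\xrightarrow{\ \tau_0\ }\CC_p\to0,
\qquad
F\isom\Ker\bigl(G\oplus\O_L\xrightarrow{\ \tau_0-\operatorname{ev}\ }\CC_p\bigr),
\end{equation}
where $\operatorname{ev}$ is evaluation at the point.

\emph{The deformation.} The points of $\PP(G)=\operatorname{Proj}\operatorname{Sym}G$ are the surjections $\tau\colon G\to\CC_{p(\tau)}$, up to a scalar. This projective scheme maps onto the connected curve $C$, and its fibers are projective spaces. So it is connected and of positive dimension, and $\tau_0$ is not an isolated point. Fix a point $o\in L\setminus H$, and let $L_\tau$ be the line through $o$ and $p(\tau)$. On a neighborhood $T$ of $\tau_0$, trivialize the tautological line bundle and put
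\[
F_\tau=\Ker\bigl(G\oplus\O_{L_\tau}\xrightarrow{\ \tau-\operatorname{ev}\ }\CC_{p(\tau)}\bigr).
\]
These are the kernels of a surjection between two flat families over $T$, so they form a flat family, and $F_{\tau_0}\isom F$. After shrinking $T$, all the $F_\tau$ are stable.

Let $\tau\neq\tau_0$. Then $\tau(s)\ne0$, by the first sequence in \eqref{eq:glue}. Regarding $\tau(s)$ as a constant function on $L_\tau$, we get a section $(s,\tau(s))$ of $F_\tau$. A linear form annihilating this section vanishes on $C$, so it is a multiple of $x$. It also vanishes at $o\notin H$, so it is zero. Hence $F_\tau$ is non-planar and non-degenerate, and Lemma \ref{lem:res} gives $F_\tau\in\bM_4\cup\bM_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bR$ and $\bE$ be the closures of $\bM_4$ and $\bM_3$. By Lemma \ref{lem:res} and Proposition \ref{prop:deg},
\[
\bM=\bR\cup\bE\cup\bP.
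\]
These three sets are closed and irreducible, by Propositions \ref{prop:planar} and \ref{prop:irr}.

Let $\bU_g\subset\bM$ be the set of line bundles on smooth connected quartic curves of genus $g$. It is open. Indeed, by semicontinuity, the sheaves whose fibers all have dimension at most $1$ form an open subset of $\bM$. Over it the universal sheaf is locally cyclic, hence invertible on its schematic support, and this support is therefore a flat family of curves. In such a family smoothness is open and the genus is locally constant. Connectedness follows from stability.

Recall that a smooth connected quartic in $\PP^3$ is either non-planar of genus $0$, or a complete intersection of two quadrics of genus $1$, or planar of genus $3$ \cite[IV.6]{Har}. Since $\chi=1$, the three sets are as follows.
\begin{itemize}
\item $\bU_0$ consists of the sheaves $\O_C$. The curve $C$ is given by four binary quartics, up to a scalar and $\operatorname{PGL}_2$. So $\dim\bU_0=20-1-3=16$.
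\item $\bU_1$ consists of the sheaves $\O_C(p)\isom\omega_C(p)\isom I_{p,C}^\dual$. Such a sheaf determines the pencil of quadrics through $C$ and the point $p$. So $\dim\bU_1=\dim\operatorname{Gr}(2,10)+1=17$.
\item $\bU_3$ consists of the line bundles of degree $3$ on smooth plane quartics. Choosing the plane, the curve and the bundle gives $\dim\bU_3=3+14+3=20$.
\end{itemize}
We have $\bU_3\subset\bP$, and Remark \ref{rem:smooth} gives $\bU_0\subset\bR$ and $\bU_1\subset\bE$. The $\bU_g$ are non-empty, pairwise disjoint and open in $\bM$. Hence $\bR$, $\bE$ and $\bP$ are the closures of $\bU_0$, $\bU_1$ and $\bU_3$, and they are three distinct irreducible components, with the stated dimensions and general points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} D. Avritzer and I. Vainsencher, \emph{Compactifying the space of elliptic quartic curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 47--58.

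\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem{BP} R. Bielawski and C. Peternell, \emph{Hilbert schemes, commuting matrices, and hyperk\"ahler geometry}, arXiv:1903.01836.

\bibitem{CN} D. Chen and S. Nollet, \emph{Detaching embedded points}, Algebra Number Theory 6 (2012), 731--756.

\bibitem{CC} J. Choi and K. Chung, \emph{Cohomology bounds for sheaves of dimension one}, arXiv:1302.3691.

\bibitem{CCM} J. Choi, K. Chung and M. Maican, \emph{Moduli of sheaves supported on quartic space curves}, Michigan Math. J. 65 (2016), 637--671; arXiv:1409.1449.

\bibitem{FT} H. G. Freiermuth and G. Trautmann, \emph{On the moduli scheme of stable sheaves supported on cubic space curves}, Amer. J. Math. 126 (2004), 363--393.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

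\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{JMT} M. Jardim, M. Maican and A. S. Tikhomirov, \emph{Moduli spaces of rank $2$ instanton sheaves on the projective space}, Pacific J. Math. 291 (2017), no.~2; arXiv:1702.06553.

\bibitem{LP} J. Le Potier, \emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem{Mai} M. Maican, \emph{Moduli of space sheaves with Hilbert polynomial $4m+1$}, arXiv:1601.02153.

\bibitem{Ray} S. Rayan, \emph{Co-Higgs bundles on $\PP^1$}, New York J. Math. 19 (2013), 925--945.

\bibitem{Sim} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. Inst. Hautes \'Etudes Sci. 79 (1994), 47--129.

\end{thebibliography}

\end{document}
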